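\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{technicaltheorem}[equation]{Technical Theorem}
\newtheorem{addendum}[equation]{Addendum}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\THH}{\mathbf{THH}}
\newcommand{\TR}{\mathbf{TR}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Cyc}{\mathcal{C}\mathit{yc}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\smaG}{\wedge_{\Or G}}
\newcommand{\act}[1]{G\!\smallint\!#1}
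\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\hoeq}{hoeq}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title[Cyclic assembly for topological cyclic homology]
{A direct proof of cyclic assembly for topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55P91, 55P42}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L\"uck, Reich, Rognes, and Varisco:
for a finite group~$G$ and a connective ring spectrum~$\bbA$, the spectrum
$\TC(\bbA[G];p)$ is assembled, integrally, from the cyclic subgroups of~$G$.
The proof rests on one connectivity estimate, which we read off from
B\"okstedt's definition of topological Hochschild homology by cutting a sphere
into equivariant cells. It uses neither the fundamental cofibration sequence
nor the theory of cyclotomic spectra. The same estimate gives the
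pro-isomorphism theorem for arbitrary groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the cyclic assembly theorem for
topological cyclic homology directly from the definitions. Topological cyclic
homology was introduced in~\cite{BHM} as the target of a trace map out of
algebraic $K$-theory. The assembly theorem is due to L\"uck, Reich, Rognes, and
Varisco~\cite{LRRV19}, and Moselle~\cite{Mos} has recently applied it to compute
the $K$-theory of modular group algebras.

Throughout, $p$ is a prime and $\bbA$ is a connective symmetric ring spectrum,
subject to the point-set conventions of~\cite{LRRV19} that are recalled in
Subsection~\ref{sub:spaces}. To a discrete group~$G$ and a family~$\cF$ of its
subgroups one associates the assembly map
\begin{equation}\label{eq:asbl}
EG(\cF)_+\smaG\TC(\bbA[\act{-}];p)\longrightarrow\TC(\bbA[G];p)\,;
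\end{equation}
see Subsection~\ref{sub:asbl}. Write $\Cyc$ for the family of cyclic subgroups.
The result that we reprove is~\cite[Theorem~1.2]{LRRV19}. No completion is
involved in it.

\begin{theorem}[isomorphism]\label{thm:iso}
For every finite group~$G$, the map
\[
EG(\Cyc)_+\smaG\TC(\bbA[\act{-}];p)\longrightarrow\TC(\bbA[G];p)
\]
is a $\pi_*$-isomorphism.
\end{theorem}

On the way we recover~\cite[Theorem~1.4]{LRRV19}, which concerns the finite
stages of the tower defining~$\TC$ and puts no restriction on the group.

\begin{theorem}[pro-isomorphism]\label{thm:pro}
For every group~$G$, the map of towers given by the assembly maps
\[
EG(\Cyc)_+\smaG\TC^n(\bbA[\act{-}];p)\longrightarrow\TC^n(\bbA[G];p)
\]
is a $\pi_*$-isomorphism at each stage~$n$, and hence also on homotopy limits.
\end{theorem}

Both theorems follow in a few lines from the next estimate. We call a pointed
space or a spectrum \emph{$k$-connective} if its homotopy vanishes in degrees
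less than~$k$, and we write $Y^g$ for the fixed points of an element~$g$.

\begin{technicaltheorem}[connectivity]\label{thm:conn}
Let $G$ be any group, let $k\ge0$, and let $Y$ be a pointed $G$-CW complex such
that $Y^g$ is $k$-connective for all $g\in G$. Then
\[
Y\smaG\THH(\bbA[\act{-}])^{C_r}
\]
is $k$-connective for every $r\ge1$.
\end{technicaltheorem}

Here is the idea. For a $G$-set~$T$, the spectrum $\THH(\bbA[\act{T}])^{C_r}$ is
by construction a homotopy colimit of spectra of equivariant maps out of
spheres. Each cell of such a sphere contributes a wedge of functors
$T\mapsto\bB\wedge T^g_+$ with $\bB$ connective. By the Yoneda lemma,
$Y\smaG-$ turns such a functor into $\bB\wedge Y^g$, which is $k$-connective.
The bound does not depend on~$r$, and this is what lets us pass to the homotopy
limit.

\begin{remark}[earlier proofs]
The proof in~\cite{LRRV19} starts from the assembly theorem for~$\THH$
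of~\cite[Theorem~6.1]{LRRV17} and climbs the tower of fixed points by induction.
The inductive step uses the fundamental cofibration sequence, which identifies
the homotopy fiber of the restriction map with homotopy orbits; the natural form
required there comes from~\cite[Sections~7 and~8]{LRRV17} and the Adams
isomorphism of~\cite{RV}. The homotopy limit is then handled by adapting a
spectral sequence argument from~\cite{LRV}.

Moselle~\cite[Sections~1 and~2]{Mos} gives a second proof, in the framework of
Nikolaus and Scholze~\cite{NS}. He decomposes the free loop space~$LBG$ as a
space with Frobenius lifts, transports the decomposition along the equivalence of
cyclotomic spectra $\THH(\bbA[G])\simeq\THH(\bbA)\wedge LBG_+$, and then passes
to~$\TC$. He also obtains a $p$-complete statement for all groups. We do not
address that statement, nor the injectivity and non-surjectivity theorems
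of~\cite{LRRV19}.

Both proofs treat $\THH$ first and rely on its cyclotomic structure to
reach~$\TC$. The proof below treats all fixed point spectra at once, and so
this step disappears. All that it uses about the restriction and Frobenius maps
is that they are natural transformations.
\end{remark}

\begin{remark}[sources of the ingredients]
The link between cyclic nerves of action groupoids and fixed sets of cyclic
subgroups already underlies the assembly theorems for Hochschild
homology~\cite{LR} and for~$\THH$ \cite[Sections~5 and~6]{LRRV17}. Comparing
the dimensions of the fixed sets of a sphere with the connectivities of the
fixed sets of a target is standard equivariant obstruction theory, familiar in
this subject from~\cite{BHM,HM}. The use of a universal space of finite type is
taken from~\cite{LRRV19}. Our contribution is the observation that the cell
filtration is natural in the $G$-set and has layers built from representable
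functors, so that it proves Technical Theorem~\ref{thm:conn} by itself.
\end{remark}

\begin{addendum}[$\mathit{TR}$ and finite type]\label{add}
Theorems~\ref{thm:iso} and~\ref{thm:pro} remain true with $\TR$ and~$\TR^n$ in
place of $\TC$ and~$\TC^n$. Moreover, the map~\eqref{eq:asbl} and its analog
for~$\TR$ are $\pi_*$-isomorphisms whenever $\Cyc\subseteq\cF$ and $EG(\cF)$ has
a model of finite type.
\end{addendum}

These statements are also contained in
\cite[Addendum~1.13 and Corollary~4.4]{LRRV19}.

\section{Preliminaries}

This section recalls the definitions, which are those of~\cite{LRRV19}, together
with the formal properties that we use.

\subsection{Spaces and spectra}\label{sub:spaces}
Spaces are compactly generated and weak Hausdorff, $\map$ denotes the space of
pointed maps, and spectra are sequential spectra of pointed spaces. Homotopy
limits are understood in the homotopy invariant sense, that is, after replacement
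by $\Omega$-spectra.

Homotopy fibration and cofibration sequences of spectra agree. The class of
$k$-connective spectra is closed under extensions and homotopy colimits. The
homotopy equalizer of two maps between $k$-connective spectra is
$(k-1)$-connective. So is the homotopy limit of a tower of $k$-connective
spectra~$\bE^n$, by the Milnor sequence~\cite[Theorem~IX.3.1]{BK}
\[
0\longrightarrow{\lim_n}^1\,\pi_{i+1}\bE^n\longrightarrow\pi_i\holim_n\bE^n
\longrightarrow\lim_n\pi_i\bE^n\longrightarrow0\,.
\]

We assume that each space~$\bbA_x$ is well pointed and $x$-connective, and that
the unit $S^0\to\bbA_0$ is a cofibration. These conditions are part of the
standing hypothesis ``connective$^+$'' of~\cite{LRRV19}. The remaining part, a
convergence condition, plays no role below.

\subsection{Fixed points of \texorpdfstring{$\THH$}{THH}}\label{sub:THH}
The action groupoid $\act{T}$ of a $G$-set~$T$ has the elements of~$T$ as objects
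and an arrow $g\colon t\to gt$ for each $g\in G$ and $t\in T$. Let $L_n(T)$ be the
set of closed chains of $n$~arrows
\[
t_0\xleftarrow{\ g_1\ }t_1\xleftarrow{\ g_2\ }\dotsb\xleftarrow{\ g_n\ }t_n=t_0\,,
\]
that is, the set of $(n-1)$-simplices in the cyclic nerve of~$\act{T}$. A chain
is determined by $g_1,\dotsc,g_n$ and~$t_n$, and it closes up exactly when
$g_1\dotsm g_n$ fixes~$t_n$. Hence, naturally in~$T$,
\begin{equation}\label{eq:chains}
L_n(T)\cong\coprod_{(g_1,\dotsc,g_n)\in G^n}T^{g_1\dotsm g_n}\,.
\end{equation}

Let $\cI$ be the category of the sets $x=\{1,\dotsc,x\}$, $x\ge0$, and
injections. For $\vec x=(x_0,\dotsc,x_q)\in\cI^{q+1}$ and $r\ge1$ put
\begin{align*}
K_{r,\vec x}&=(S^{x_0}\wedge\dotsb\wedge S^{x_q})^{\wedge r}\,,\\
Z_{r,\vec x}(T)&=(\bbA_{x_0}\wedge\dotsb\wedge\bbA_{x_q})^{\wedge r}
\wedge L_{r(q+1)}(T)_+\,.
\end{align*}
The cyclic group~$C_r$ acts on these spaces. Its generator permutes the $r$ smash
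factors cyclically and rotates chains through $q+1$ steps. Define a
spectrum~$\bM_{r,\vec x}(T)$ by
\begin{equation}\label{eq:M}
\bM_{r,\vec x}(T)_m=\map\bigl(K_{r,\vec x},\,S^m\wedge Z_{r,\vec x}(T)\bigr)^{C_r},
\end{equation}
where $C_r$ acts trivially on~$S^m$.

B\"okstedt's $\THH(\bbA[\act{T}])$ is the realization of the cyclic spectrum
$[q]\mapsto\hocolim_{\vec x\in\cI^{q+1}}\bM_{1,\vec x}(T)$. Its levelwise fixed
points under $C_r\le S^1$ are given, naturally in~$T$, by
\begin{equation}\label{eq:fixed}
\THH(\bbA[\act{T}])^{C_r}\cong
\Bigl|\,[q]\mapsto\hocolim_{\vec x\in\cI^{q+1}}\bM_{r,\vec x}(T)\,\Bigr|\,.
\end{equation}
This is the usual homeomorphism coming from edgewise
subdivision~\cite[Section~1]{BHM}. Namely, the realization of a cyclic
space~$X_\bullet$ is naturally $C_r$-homeomorphic to that of the simplicial
$C_r$-space $[q]\mapsto X_{r(q+1)-1}$. Taking $C_r$-fixed points commutes with
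realizations, including the one that defines the homotopy colimit, and the fixed
subcategory of~$\cI^{r(q+1)}$ is the diagonal copy of~$\cI^{q+1}$.

As usual, the cofibration conditions on~$\bbA$ make the degeneracies
in~\eqref{eq:fixed} levelwise cofibrations,%
\footnote{A degeneracy embeds $\cI^{q+1}$ in~$\cI^{q+2}$ by inserting the empty
set, leaves the sphere~$K=K_{r,\vec x}$ unchanged, and inserts $r$ identity arrows
and $r$ copies of $S^0\to\bbA_0$ in the target of~\eqref{eq:M}. On targets it is
thus the inclusion of an equivariant NDR-pair $(P,P')$ of equivariantly well
pointed spaces. If $(u,h)$ represents this pair, then $f\mapsto\max(u\circ f)$
and $f\mapsto h_t\circ f$ represent
$(\map(K,P)^{C_r},\map(K,P')^{C_r})$ as an NDR-pair, because $K$ is compact. The
case $P'=*$ shows that these mapping spaces are well pointed. So we get a
cofibration in each degree of the bar constructions, and hence on the homotopy
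colimits.}
so the outer realization is a homotopy colimit as
well~\cite[Proposition~A.1]{Seg}.

Finally, $\TR^n=\THH^{C_{p^{n-1}}}$. The restriction and Frobenius maps
$R,F\colon\TR^n\to\TR^{n-1}$ are commuting natural transformations, and
\[
\TC^n=\hoeq\bigl(R,F\colon\TR^n\to\TR^{n-1}\bigr),\qquad
\TR=\holim_n\TR^n,\qquad
\TC=\holim_n\TC^n,
\]
with both towers formed using~$R$. From now on these symbols denote the
corresponding functors of the $G$-set~$T$; for example,
$\TC(T)=\TC(\bbA[\act{T}];p)$.

\subsection{Assembly maps}\label{sub:asbl}
Let $\Or G$ be the category of the $G$-sets~$G/H$. For a pointed $G$-CW
complex~$Y$ and a functor~$\bE$ from $\Or G$ to spectra, $Y\smaG\bE$ is the coend
of $Y^H\wedge\bE(G/H)$. We use its basic properties
from~\cite[Sections~3 and~4]{DL}. In the variable~$Y$, it preserves cofibration
sequences, and its homotopy groups commute with increasing unions of
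subcomplexes. In the variable~$\bE$, it preserves $\pi_*$-isomorphisms and
commutes with homotopy colimits. By stability it therefore preserves homotopy
fibration sequences, loop spectra, and homotopy equalizers, up to
$\pi_*$-isomorphism.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item\label{i:yoneda}
If $\bE(T)=\bB\wedge T^g_+$ for a spectrum~$\bB$ and an element $g\in G$, then
$Y\smaG\bE\cong\bB\wedge Y^g$.
\item\label{i:finite}
If $Y$ has finitely many equivariant cells, then for any tower of
functors~$\bE^n$ the natural map
$Y\smaG\holim_n\bE^n\to\holim_n(Y\smaG\bE^n)$ is a $\pi_*$-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:yoneda} The functor $T\mapsto T^g$ is represented by $G/\langle g\rangle$,
so this is the Yoneda lemma.

\ref{i:finite} For $Y=G/H_+$ both sides are $\holim_n\bE^n(G/H)$. Both sides take
cofibration sequences in~$Y$ to homotopy fibration sequences, so induction on the
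cells applies.
\end{proof}

A family~$\cF$ is a collection of subgroups closed under conjugation and passage
to subgroups. Its universal space $EG(\cF)$ is a $G$-CW complex whose $H$-fixed
set is contractible for $H\in\cF$ and empty otherwise. It is unique up to
$G$-homotopy equivalence, and a model has \emph{finite type} if each skeleton has
finitely many equivariant cells. The assembly map
$EG(\cF)_+\smaG\bE\to\bE(G/G)$ is induced by $EG(\cF)_+\to S^0$. If
$\widetilde EG(\cF)$ denotes the mapping cone of the latter map, then the
homotopy cofiber of the assembly map is
\begin{equation}\label{eq:cofiber}
\widetilde EG(\cF)\smaG\bE\,.
\end{equation}
When $\Cyc\subseteq\cF$, the fixed set $\widetilde EG(\cF)^g$ is contractible for
every $g\in G$.

\section{Connectivity result}

We now prove the estimate on which both isomorphism theorems depend.

\begin{proof}[Proof of Technical Theorem~\ref{thm:conn}]
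By~\eqref{eq:fixed}, the spectrum in question is an iterated homotopy colimit of
the spectra $Y\smaG\bM_{r,\vec x}$. So it suffices to show that each of these is
$k$-connective. Fix $\vec x=(x_0,\dotsc,x_q)$, drop it from the notation, and put
$a=x_0+\dotsb+x_q$.

Let $D\le C_r$ be a subgroup of index~$e$. A point of an $r$-fold smash power,
or a closed chain of length~$r(q+1)$, is fixed by~$D$ exactly when it is obtained
by repeating its first $e$ blocks. Thus, naturally in~$T$,
\begin{equation}\label{eq:diagonal}
(K_r)^D\cong K_e\cong S^{ea}
\qquad\text{and}\qquad
Z_r(T)^D\cong Z_e(T)\,.
\end{equation}

The sphere~$K_r$ is the one-point compactification of a permutation
representation, so it is a finite pointed $C_r$-CW complex. Choose subcomplexes
\[
*=X_0\subset X_1\subset\dotsb\subset X_N=K_r
\]
such that each step adds one equivariant cell. Define $\bM^i(T)$
by~\eqref{eq:M} with $X_i$ in place of~$K_r$. Then $\bM^0=*$ and $\bM^N=\bM_r$.
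We show by induction on~$i$ that $Y\smaG\bM^i$ is $k$-connective.

Write $X_i/X_{i-1}\cong(C_r/D)_+\wedge S^j$, and let $e$ be the index of~$D$. The
new cell lies in $(K_r)^D\cong S^{ea}$, and therefore
\begin{equation}\label{eq:dim}
j\le ea\,.
\end{equation}
Restriction along the equivariant cofibration $X_{i-1}\subset X_i$ is a levelwise
fibration $\bM^i(T)\to\bM^{i-1}(T)$. By~\eqref{eq:diagonal}, its fiber at
level~$m$ is
\[
\map\bigl((C_r/D)_+\wedge S^j,\,S^m\wedge Z_r(T)\bigr)^{C_r}
\cong\Omega^j\bigl(S^m\wedge Z_e(T)\bigr)\,.
\]
All of this is natural in~$T$, since the cell structure of~$K_r$ does not
involve~$T$. Applying $Y\smaG-$ gives a homotopy fibration sequence
\begin{equation}\label{eq:layer}
\Omega^j\bigl(Y\smaG\Sigma^\infty Z_e\bigr)\longrightarrow
Y\smaG\bM^i\longrightarrow Y\smaG\bM^{i-1}\,.
\end{equation}
Put $n=e(q+1)$. By~\eqref{eq:chains} and Lemma~\ref{lem:formal}\ref{i:yoneda},
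\[
Y\smaG\Sigma^\infty Z_e\cong
\bigvee_{(g_1,\dotsc,g_n)\in G^n}
\Sigma^\infty(\bbA_{x_0}\wedge\dotsb\wedge\bbA_{x_q})^{\wedge e}
\wedge Y^{g_1\dotsm g_n}\,.
\]
This spectrum is $(ea+k)$-connective, because each $\bbA_x$ is well pointed and
$x$-connective and each $Y^g$ is a $k$-connective CW complex. By~\eqref{eq:dim},
the left-hand term of~\eqref{eq:layer} is $k$-connective. The right-hand term is
$k$-connective by induction, and hence so is the middle term.
\end{proof}

\section{Isomorphism results}

It remains to deduce Theorems~\ref{thm:pro} and~\ref{thm:iso} and
Addendum~\ref{add}. Put $Y=\widetilde EG(\Cyc)$. By~\eqref{eq:cofiber}, the task
in each case is to show that $\pi_*(Y\smaG\bE)=0$ for the appropriate
functor~$\bE$.

\begin{proof}[Proof of Theorem~\ref{thm:pro}]
Every $Y^g$ is contractible, so Technical Theorem~\ref{thm:conn} applies for
all~$k$ and gives $\pi_*(Y\smaG\TR^n)=0$. Taking homotopy equalizers gives
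$\pi_*(Y\smaG\TC^n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $T$ be the finite $G$-set $\coprod_{C\in\Cyc}G/C$, and consider the
realization of the simplicial $G$-set $[q]\mapsto T^{q+1}$. Its $H$-fixed set is
the realization of $[q]\mapsto(T^H)^{q+1}$, which is contractible if $H$ is cyclic
and empty otherwise. It is thus a model of finite type for $EG(\Cyc)$. With this
model, every skeleton~$Y_k$ of~$Y$ has finitely many equivariant cells.

For $g\in G$, the space $(Y_k)^g$ is the $k$-skeleton of the contractible
CW complex~$Y^g$, so it is $k$-connective. By Technical Theorem~\ref{thm:conn},
$Y_k\smaG\TR^n$ is $k$-connective for all~$n$. Hence $Y_k\smaG\TC^n$ is
$(k-1)$-connective for all~$n$. By Lemma~\ref{lem:formal}\ref{i:finite} and the
Milnor sequence,
\[
Y_k\smaG\TC\simeq\holim_n\bigl(Y_k\smaG\TC^n\bigr)
\]
is $(k-2)$-connective. For every integer~$i$ we conclude that
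\[
\pi_i\bigl(Y\smaG\TC\bigr)\cong\colim_k\pi_i\bigl(Y_k\smaG\TC\bigr)=0\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add}]
For $\TR^n$ and~$\TR$, omit the homotopy equalizers from the two proofs above.
The second paragraph of the last proof uses only that $Y$ has finite type and
that every~$Y^g$ is contractible. It therefore applies to
$Y=\widetilde EG(\cF)$ whenever $\Cyc\subseteq\cF$ and $EG(\cF)$ has finite type.
\end{proof}

\end{document}
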